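\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,geometry,lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{A Hilton-Milner Theorem for nonnegative $k$-sums when $n\geq5k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Huang and Sudakov proved an exact Hilton-Milner Theorem for nonnegative $k$-sums of $n\geq500k^{2}$ real numbers. We prove it for all $n\geq\max\{5k,1000\}$ and find the extremal families. The constant $5$ cannot be replaced by $4$.
\end{abstract}

\maketitle

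Let $x_{1},\dots,x_{n}$ be real numbers with nonnegative sum, and call $K\subseteq[n]$ \emph{nonnegative} if $x(K)=\sum_{i\in K}x_{i}\geq0$. The recently proved Manickam-Mikl\'os-Singhi Conjecture says that for $n\geq4k$ there are at least $\binom{n-1}{k-1}$ nonnegative $k$-sets. This is trivial if some index is \emph{large}, meaning that every $k$-set containing it is nonnegative. The Hilton-Milner problem for sums asks for the minimum when no index is large.

\begin{thm}[Alon, Huang and Sudakov 2012 \cite{AHS}]\label{thm:AHS}
Let $n\geq500k^{2}$. If $x_{1},\dots,x_{n}$ have nonnegative sum and no index is large, then there are at least $\binom{n-1}{k-1}+\binom{n-k-1}{k-1}-1$ nonnegative $k$-sets.
\end{thm}

We replace the quadratic range by a linear one, with the best integer coefficient.

\begin{thm}\label{thm:Main}
Let $k\geq2$ and $n\geq\max\{5k,1000\}$. If $x_{1},\dots,x_{n}$ have nonnegative sum and no index is large, then the family $\cF$ of nonnegative $k$-sets satisfies
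\[
|\cF|\geq\binom{n-1}{k-1}+\binom{n-k-1}{k-1}-1.
\]
\end{thm}

We start from the idea behind Bulavka and Woodroofe's proof \cite{BW} of the Hilton-Milner Theorem: split a shifted family at its first element, and compare the two parts through a shadow containment. Assume throughout that $x_{1}\geq\dots\geq x_{n}$. Then $\cF$ is \emph{shifted}, that is, closed under replacing an index by a smaller one. Write $[i,j]=\{i,\dots,j\}$, and put
\[
\cT=\Bigl\{S\in\tbinom{[2,n]}{k-1}:x_{1}+x(S)<0\Bigr\},\qquad
\cB=\Bigl\{K\in\tbinom{[2,n]}{k}:x(K)\geq0\Bigr\}.
\]
Thus $|\cF|=\binom{n-1}{k-1}-|\cT|+|\cB|$, and no index is large exactly when $\cT\neq\emptyset$. The shadow containment says that no member of $\cB$ contains a member of $\cT$. A weighted form of it will help us to prove the following.

\begin{thm}\label{thm:Technical}
Let $k\geq2$ and $n\geq\max\{4k,800\}$. If $x_{1},\dots,x_{n}$ have nonnegative sum, then $|\cB|\geq1.001\,|\cT|$, and in particular $|\cF|\geq\binom{n-1}{k-1}$. If also $n\geq10k$, then $|\cB|\geq2|\cT|$.
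\end{thm}

To see that Theorem~\ref{thm:Main} is sharp, take any $n-k$ numbers with sum $1$, and adjoin $x_{1}=(k-1)L-1$ and $k-1$ copies of $-L$, where $L$ is very large. The total is zero, $|\cT|=1$, and $\cB$ consists of the nonnegative $k$-sets of the original numbers. Starting from $n-k,-1,\dots,-1$ attains the bound. If $n=4k+1$ and $k\geq3$, we may start instead from $3k-2$ copies of $3$ and three copies of $\frac{7}{3}-3k$. Then $|\cB|=\binom{3k-2}{k}<\binom{3k}{k-1}$, so the bound fails. Some small values of $n$ must also be excluded: six copies of $5$ and five of $-6$ have $15<17$ nonnegative pairs.

The conjecture of Manickam, Mikl\'os and Singhi \cite{MM,MS} was proved for $n\geq33k^{2}$ in \cite{AHS}, for $n\geq8k^{2}$ by Chowdhury, Sarkis and Shahriari \cite{CSS}, and for $n\geq10^{46}k$ by Pokrovskiy \cite{Pok}. Complete proofs appear in three recent preprints \cite{FC,MMSa,MMSb}. Fan and Chen \cite{FC} also prove uniqueness and a linear stability theorem, while \cite{MMSa} also gives lower bounds when $n<4k$. Theorem~\ref{thm:Technical} and Lemma~\ref{lem:ThreeQuarters} are results of these kinds, and we claim no priority for them. We prove them in full because we need the explicit constants. Our contribution is the exact bound of Theorem~\ref{thm:Main} and its cases of equality, which to our knowledge were not available in any subquadratic range.

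\subsection*{Functions on $k$-sets}

We need some standard facts on the Johnson scheme \cite{GM}. Let $2\leq k\leq M/2$, let $K$ be a uniformly random $k$-subset of an $M$-set, and put $\langle f,g\rangle=\E f(K)g(K)$. Every function has an orthogonal decomposition $f=f^{(0)}+\dots+f^{(k)}$ into \emph{levels}. Here $f^{(0)}=\E f$, and $f^{(1)}(K)=\sum_{i\in K}f_{i}$ for coefficients $f_{i}$ with sum zero. Writing $v=\frac{k(M-k)}{M(M-1)}$, we have $\langle f^{(1)},g^{(1)}\rangle=v\sum f_{i}g_{i}$ and
\begin{equation}\label{eq:cond}
\E[f\mid i\in K]=\E f+\frac{M-k}{M-1}f_{i},\qquad
\E[f\mid i\notin K]=\E f-\frac{k}{M-1}f_{i}.
\end{equation}
Consequently $f_{i}-f_{j}$ is the average of $f(S\cup i)-f(S\cup j)$ over the $(k-1)$-sets $S$ avoiding $i$ and $j$. Let $W_{1}(f)=\|f^{(1)}\|^{2}$ and $W_{\geq2}(f)=\sum_{j\geq2}\|f^{(j)}\|^{2}$.

The Laplacian $\Delta f(K)=\frac{1}{M}\sum_{|K'\cap K|=k-1}(f(K)-f(K'))$ acts on level $j$ as $j(M+1-j)/M$. The operator $Q$ that averages over the $k$-sets disjoint from $K$ acts on level $j$ as $(-1)^{j}\prod_{i=0}^{j-1}\frac{k-i}{M-k-i}$. If $f\geq0$, then $\langle f,Qf\rangle\geq0$. As in Lov\'asz's proof of the Erd\H{o}s-Ko-Rado Theorem \cite{Lov}, this gives
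\begin{equation}\label{eq:Hoffman}
W_{1}(f)\leq\frac{M-k}{k}(\E f)^{2}+\frac{k-1}{M-k-1}W_{\geq2}(f).
\end{equation}

The next lemma adapts the argument of Lata{\l}a and Oleszkiewicz for the Khinchin-Kahane inequality \cite{LO}.

\begin{lem}\label{lem:LO}
Suppose that $\E x(K)=-\delta\leq0$. Let $\varphi(K)=\max\{x(K),0\}$ and $m=\E\varphi$. Then
\begin{equation}\label{eq:LO}
W_{\geq2}(\varphi)\leq\frac{M}{M-2}\,m(m+\delta),
\end{equation}
and if $m>0$, then
\begin{equation}\label{eq:weak}
\frac{1}{\Pr(x(K)\geq0)}\leq\frac{M}{k}+\frac{M}{M-k-1}\cdot\frac{m+\delta}{m}.
\end{equation}
Moreover, any $M$ numbers with nonnegative sum have at least $\bigl(1-\frac{k}{M-1}\bigr)\binom{M-1}{k-1}$ nonnegative $k$-sets.
\end{lem}

\begin{proof}
Let $\psi(K)=\max\{-x(K),0\}$. Then $\E\psi=m+\delta$, and $\psi$ agrees with $\varphi$ on all levels $j\geq2$. The two functions are nonnegative with disjoint supports, so $\langle\varphi,\psi\rangle=0$ and $\langle\varphi,\Delta\psi\rangle\leq0$. Since $\Delta-I$ kills level $1$,
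\[
0\geq\langle\varphi,(\Delta-I)\psi\rangle\geq-m(m+\delta)+\frac{M-2}{M}W_{\geq2}(\varphi).
\]
This is (\ref{eq:LO}). Together with (\ref{eq:Hoffman}), it gives $\E\varphi^{2}\leq\frac{M}{k}m^{2}+\frac{M}{M-k-1}m(m+\delta)$. Now (\ref{eq:weak}) follows from $m^{2}\leq\Pr(x(K)\geq0)\,\E\varphi^{2}$. For the last assertion, subtract the mean from each number and apply (\ref{eq:weak}) with $\delta=0$. (If then $m=0$, all $k$-sets are nonnegative.)
\end{proof}

\subsection*{Three inequalities}

Subtracting the mean from each $x_{i}$ can only shrink $\cF$ and $\cB$ and enlarge $\cT$. If $\cT\neq\emptyset$ afterwards, we may rescale so that
\[
x_{1}+\dots+x_{n}=0\qquad\text{and}\qquad x_{1}=1.
\]
We call such a sequence \emph{normalized}. In this section $x$ is normalized, $k\geq2$, and $n\geq\max\{3k,600\}$. For the rest of the paper, put
\begin{gather*}
N=n-1,\qquad p=\frac{k}{n},\qquad P=\frac{k}{N},\qquad\theta=\frac{k}{n-k},\qquad\Theta=\frac{k}{N-k},\\
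\alpha=\frac{|\cT|}{\binom{N}{k-1}},\qquad b=\frac{|\cB|}{\binom{N}{k-1}},\qquad
\beta=\frac{|\cB|}{\binom{N}{k}}=\theta b,\qquad\mu=\frac{|\cF|}{\binom{n}{k}}=p(1-\alpha+b).
\end{gather*}

The first inequality will rule out large values of $\alpha$.

\begin{lem}\label{lem:Large}
If $\mu\leq0.26$, then $\alpha<2.02\mu$.
\end{lem}

\begin{proof}
Let $K$ be a random $k$-subset of $[n]$, let $\varphi$ be as in Lemma~\ref{lem:LO}, and put
\[
\tau=\max_{i<n}\Pr(K\in\cF\mid i\in K,\ i+1\notin K).
\]
Then $0\leq\varphi_{i}-\varphi_{i+1}\leq\tau(x_{i}-x_{i+1})$ for each $i$. Hence
\[
W_{1}(\varphi)=\frac{v}{n}\sum_{i<j}(\varphi_{i}-\varphi_{j})^{2}
\leq\frac{\tau v}{n}\sum_{i<j}(\varphi_{i}-\varphi_{j})(x_{i}-x_{j})=\tau\,\E[\varphi(K)x(K)]=\tau\,\E\varphi^{2}.
\]
By (\ref{eq:LO}) and $0<(\E\varphi)^{2}\leq\mu\,\E\varphi^{2}$, we obtain $1-\tau\leq2\mu N/(n-2)$.

Fix $i$ attaining $\tau$. Let $J=|K\cap[i]|$ and $J'=|[i+1,n]\setminus K|$, and let $f$ be the indicator of $\cF$. As $\cF$ is shifted, $\Pr(K\in\cF\mid h\in K,\ j\notin K)\geq\tau$ whenever $h\leq i<j$. Summing over these pairs gives
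\[
\E[(1-f)JJ']\leq(1-\tau)\E[JJ']=(1-\tau)\frac{n}{N}\,\E J\,\E J'\leq\frac{2\mu n}{n-2}\,\E J\,\E J'.
\]
Put $\xi=J-\E J=J'-\E J'$, and let $X=\E[f\xi]/\E J$ and $Y=\E[f\xi]/\E J'$. Since $JJ'\geq\E J\,\E J'+\xi(\E J+\E J')$, we conclude that
\begin{equation}\label{eq:XY}
1-\mu-X-Y\leq\frac{2\mu n}{n-2}.
\end{equation}

Suppose that $\alpha\geq2.02\mu$, and let $X_{0}=1-3.02\mu>1/5$. Every index $h$ has $\Pr(K\in\cF\mid h\in K)\leq1-\alpha$, so $X\leq1-\alpha-\mu\leq X_{0}$. From $J'\leq n-i$ we get $Y\leq\mu p/(1-p)\leq\mu/2\leq X_{0}$. Finally $\E\xi^{2}=\E J\,\E J'/N$, so $XY\leq\mu/N$ by Cauchy-Schwarz. Expanding $(X_{0}-X)(X_{0}-Y)\geq0$ now gives $X+Y\leq X_{0}+5\mu/N$. Thus (\ref{eq:XY}) yields $2.02-5/N\leq2n/(n-2)$, which is false for $n\geq600$.
\end{proof}

For $S\in\cT$, the $n-k$ numbers indexed by $U_{S}=[2,n]\setminus S$ have positive sum, and their nonnegative $k$-sets lie in $\cB$. Passing to the complement of a negative set is a familiar step in this subject, as is the use of eigenvalues \cite{Cho,CSS}. The second inequality combines the two, and is effective for small $\alpha$.

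\begin{lem}\label{lem:Small}
Suppose that any $n-k$ numbers with nonnegative sum have at least $c\binom{n-k-1}{k-1}$ nonnegative $k$-sets. If $b\leq c\leq1$ and $\Theta\leq t\leq0.55$, then
\[
\alpha(c-b)^{2}\leq(1-\alpha)\bigl(t^{2}b+t(1-t-t^{2})b^{2}\bigr)\leq t^{2}b+tb^{2}.
\]
\end{lem}

\begin{proof}
Work on the ground set $[2,n]$, and let $u$ be the indicator of $\cB$. For a $(k-1)$-set $S$, let $Df(S)$ be the average of $f$ over the $k$-sets containing $S$. Put $w=DQu$, so that $w(S)$ is the density of $\cB$ among the $k$-sets disjoint from $S$. Then $w$ has mean $\theta b$, and $w\geq c\theta$ on $\cT$. Applying Cauchy-Schwarz to the covariance of $w$ with the indicator of $\cT$ gives
\[
\alpha\theta^{2}(c-b)^{2}\leq(1-\alpha)\Var w.
\]

Put $r=\theta/\Theta<1$. Directly from the definitions, $D^{*}D=I-\frac{N}{k(N-k+1)}\Delta$. Its eigenvalues on the levels $j\geq1$ are at most $\frac{k-1}{k}r$, so
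\[
\Var w\leq r\Theta^{2}\bigl(W_{1}(u)+\Theta^{2}W_{\geq2}(u)\bigr).
\]
We have $W_{1}(u)+W_{\geq2}(u)=\beta(1-\beta)$, while (\ref{eq:Hoffman}) gives $W_{1}(u)-\Theta W_{\geq2}(u)\leq\beta^{2}/\Theta$. Since $\beta=r\Theta b$, it follows that
\[
W_{1}(u)+\Theta^{2}W_{\geq2}(u)\leq\Theta\beta(1-\beta)+\frac{1-\Theta}{\Theta}\beta^{2}
\leq r\bigl(\Theta^{2}b+\Theta(1-\Theta-\Theta^{2})b^{2}\bigr).
\]
This proves the case $t=\Theta$. The derivative of $t^{2}b+t(1-t-t^{2})b^{2}$ in $t$ is at least $(1-3t^{2})b^{2}\geq0$, which gives the general case.
\end{proof}

For intermediate $\alpha$ we use the shadow containment. The $k$-subsets of $[2,n]$ that contain a given member of $\cT$ are all negative, and part (a) below records by how much.

\begin{lem}\label{lem:Shadow}
Let $m$ be the average of $\varphi(K)=\max\{x(K),0\}$ over the $k$-subsets of $[2,n]$, and put $\kappa'=(m+P)/(1-P)$.
\begin{enumerate}
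\item[(a)] We have $m\geq\alpha-P$.
\item[(b)] If $\kappa\geq1-P+2/N$ and $\kappa>\kappa'$, then
\[
m\leq2\beta m+P\beta^{2}+\kappa\beta(1-\beta)+\frac{N}{N-2}\cdot\frac{m(m+P)}{4\kappa}+\rho\,\frac{(m+P\beta)^{2}}{\kappa-\kappa'},
\]
where $\rho=1/\bigl(4(N-1)P(1-P)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Work on $[2,n]$, where the numbers have sum $-1$. Thus $\E x(K)=-P$, and $\psi(K)=\max\{-x(K),0\}$ has mean $m+P$.

(a) If $S\in\cT$, then $x(S)<-1$. The average of $x(K)$ over $K\supset S$ is therefore $x(S)+\frac{-1-x(S)}{n-k}\leq-1$. So $D\psi\geq1$ on $\cT$, and $\E\psi\geq\alpha$.

(b) Let $u$ be the indicator of $\cB$. For any two $k$-sets we have $\varphi(K')\geq u(K)x(K')$. Fix $i$, choose $K\ni i$ at random, and form $K'$ by exchanging $i$ for a random element outside $K$. Then do the reverse, exchanging a random element of a random $K\not\ni i$ for $i$. The two averages give
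\begin{align*}
\E[\varphi\mid i\notin K]&\geq\Bigl(1-\frac{1}{N-k}\Bigr)\E[\varphi\mid i\in K]-\Bigl(x_{i}+\frac{1}{N-k}\Bigr)\E[u\mid i\in K],\\
\E[\varphi\mid i\in K]&\geq\Bigl(1-\frac{1}{k}\Bigr)\E[\varphi\mid i\notin K]+x_{i}\,\E[u\mid i\notin K].
\end{align*}
By (\ref{eq:cond}), these say that
\begin{equation}\label{eq:coeff}
-\frac{m}{k}+\frac{-kx_{i}}{N-1}u_{i}\ \leq\ \varphi_{i}-\beta x_{i}\ \leq\ \frac{m+\beta}{N-k}+\frac{(N-k)x_{i}+1}{N-1}u_{i}.
\end{equation}
The coefficient of $u_{i}$ on the right is at most $\kappa$, as $x_{i}\leq1$. The one on the left is at most $\kappa'$, as
\[
m+P\geq-P\,\E[x(K)\mid i\in K]=P\,\frac{k-1-(N-k)x_{i}}{N-1}\geq(1-P)\frac{-kx_{i}}{N-1}.
\]

Put $s=m+P\beta$ and $\zeta=\frac{m+\beta}{N-k}+\frac{m}{k}=\frac{sN}{k(N-k)}$. Multiply (\ref{eq:coeff}) by $u_{i}$, using the upper bound when $u_{i}\geq0$ and the lower bound otherwise. Since $\sum u_{i}=0$, we get
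\[
\sum_{i}(\varphi_{i}-\beta x_{i})u_{i}\leq\sum_{u_{i}\geq0}\kappa u_{i}^{2}+\sum_{u_{i}<0}\bigl(\kappa'u_{i}^{2}+\zeta|u_{i}|\bigr)
\leq\kappa\sum_{i}u_{i}^{2}+\frac{N\zeta^{2}}{4(\kappa-\kappa')}.
\]
Now $v\sum x_{i}u_{i}=\Cov(x(K),u(K))=s$, so
\[
\langle\varphi^{(1)},u^{(1)}\rangle\leq\beta s+\kappa W_{1}(u)+\rho s^{2}/(\kappa-\kappa').
\]
The higher levels contribute at most $\kappa W_{\geq2}(u)+W_{\geq2}(\varphi)/(4\kappa)$ to $\Cov(\varphi,u)=m(1-\beta)$. Add the two estimates and apply (\ref{eq:LO}).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Technical}}

We climb from $n\geq2k$ to $n\geq4k$ in two steps of size $k$. The first step is the following lemma.

\begin{lem}\label{lem:ThreeQuarters}
If $k\geq2$ and $n\geq\max\{3k,600\}$, then any $n$ numbers with nonnegative sum have at least $\frac{3}{4}\binom{n-1}{k-1}$ nonnegative $k$-sets.
\end{lem}

\begin{proof}
A counterexample has $\alpha>b+1/4$, and we may take it to be normalized. As $\mu<1/4$, Lemma~\ref{lem:Large} gives $b<0.255$. Note that $P<0.334$ and $\Theta<0.502$.

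Suppose that $b\leq0.2$. By Lemma~\ref{lem:LO}, we may apply Lemma~\ref{lem:Small} with $c=0.498$ and $t=0.502$. We get
\[
(b+0.25)(0.498-b)^{2}\leq0.277\,b\,(0.75-b)<0.031.
\]
The left side decreases on $[0,0.2]$ and exceeds $0.039$ at $0.2$, a contradiction.

So $0.2<b<0.255$. Apply (\ref{eq:weak}) on $[2,n]$ with $\delta=P$, use Lemma~\ref{lem:Shadow}(a), and multiply by $bP$. This gives
\[
\frac{2}{3}\leq\frac{P}{\theta}\leq b+\frac{k}{N-k-1}\cdot\frac{b\alpha}{\alpha-P}\leq b+0.503\,\frac{b(b+0.25)}{b-0.084}.
\]
The last fraction is convex in $b$, and is below $0.776$ at both $0.2$ and $0.255$. The right side is thus below $0.65$, again a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
In both parts, a counterexample has $\alpha>0$ and may be taken to be normalized.

First let $n\geq10k$, and suppose that $b<2\alpha$. Then $\mu<(1+\alpha)/10$, so $\alpha<0.254$ by Lemma~\ref{lem:Large}. Since $\Theta<0.112$, Lemma~\ref{lem:LO} lets us take $c=0.888$ and $t=0.112$ in Lemma~\ref{lem:Small}. After dividing by $\alpha$, we reach the contradiction
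\[
0.144<(0.888-2\alpha)^{2}\leq2t^{2}+4t\alpha<0.139.
\]

Now let $4k\leq n<10k$, and suppose that $b<1.001\alpha$. Here $0.1<P<0.2504$, $\theta\leq1/3$ and $\Theta<0.334$. We have $\alpha>0.999b>0$ and $\mu<1.001/4$, so $b<0.507$ by Lemma~\ref{lem:Large}. By Lemma~\ref{lem:ThreeQuarters}, we may take $c=3/4$ and $t=0.334$ in Lemma~\ref{lem:Small}. Hence
\[
0.999(0.75-b)^{2}-(1-0.999b)(0.1116+0.1852b)\leq0.
\]
The left side decreases on $[0,0.415]$ and is positive at $0.415$. Therefore $y=b/3$ lies in $[0.1383,0.169]$, and $\beta\leq y$.

With $m$ as in Lemma~\ref{lem:Shadow}, write $m=m_{0}+e$, where $m_{0}=3y-0.251>0$. Part (a) gives $e\geq0.2504-P>0$. Take $\kappa=0.753+2e$. Then $\kappa\geq1-P+2/N$. Also $\kappa'\leq1.335(3y+e)$, so
\[
\kappa-\kappa'\geq d+0.665e,\qquad\text{where }d=0.753-4.005y>0.
\]
Thus part (b) applies, with $\rho\leq0.0035$. We bound its terms as follows, using $\frac{(a+a')^{2}}{h+h'}\leq\frac{a^{2}}{h}+\frac{a'^{2}}{h'}$ (for $h,h'>0$) in the last two lines:
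\begin{align*}
2\beta m+P\beta^{2}&\leq2ym_{0}+0.251y^{2}+0.34e,\\
\kappa\beta(1-\beta)&\leq0.753\,y(1-y)+0.29e,\\
\frac{N}{N-2}\cdot\frac{m^{2}+Pm}{4\kappa}&\leq\frac{1.004}{4}\Bigl(\frac{m_{0}^{2}}{0.753}+\frac{e}{2}+\frac{m_{0}+e}{3}\Bigr)\leq ym_{0}+0.21e,\\
\rho\,\frac{(m+P\beta)^{2}}{\kappa-\kappa'}&\leq0.0035\,\frac{(m_{0}+0.251y)^{2}}{d}+0.01e.
\end{align*}
The coefficients of $e$ total less than $1$, so part (b) implies that
\[
3y-8.498y^{2}-0.251\leq0.0035\,\frac{(3.251y-0.251)^{2}}{0.753-4.005y}.
\]
On $[0.1383,0.169]$ the left side is concave and the right side is convex. At $y=0.1383$ the left side exceeds $0.0013$ and the right side is below $0.0007$. At $y=0.169$ the left side exceeds $0.013$ and the right side is below $0.005$. The inequality therefore fails on the whole interval.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:Main}}

Two families are \emph{cross-intersecting} when each member of one meets each member of the other. We will reduce the theorem to a special case of an inequality of Hilton and Milner.

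\begin{lem}[essentially Hilton and Milner \cite{HM}]\label{lem:Cross}
Let $M\geq2r\geq2$, and let $\emptyset\neq\cC\subseteq\cD$ be shifted, cross-intersecting families of $r$-subsets of $[M]$. Then
\[
|\cC|+|\cD|\leq\binom{M}{r}-\binom{M-r}{r}+1.
\]
The inequality is strict if $r\geq3$, $M>2r$ and $|\cC|\geq2$.
\end{lem}

\begin{proof}[Proof of the theorem]
Write $a_{j}=\binom{n-jk-1}{k-1}$ for $0\leq j\leq3$. We may assume that $x$ is normalized and that $|\cF|\leq a_{0}+a_{1}-1$, or equivalently that
\begin{equation}\label{eq:assume}
|\cB|<a_{1}+|\cT|.
\end{equation}
As $\cT$ is nonempty, it contains $S_{0}=[n-k+2,n]$. For $S\in\cT$, let $\cB_{S}$ consist of the members of $\cB$ inside $U_{S}$. Since $n-k\geq\max\{4k,800\}$, Theorem~\ref{thm:Technical} applies to $U_{S}$, and $|\cB_{S}|\geq a_{1}$. Define
\[
\cR=\Bigl\{R\in\tbinom{[3,n]}{k-1}:x_{2}+x(R)<0\Bigr\}.
\]

\smallskip\noindent\textbf{Claim.} \emph{No member of $\cT$ contains $2$, and $\cT,\cR$ are cross-intersecting.}
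\smallskip

Given the claim, we have $\emptyset\neq\cT\subseteq\cR$, and both families are shifted for the reversed order on $[3,n]$. Counting the members of $\cB$ through $2$ and applying Lemma~\ref{lem:Cross}, we get
\begin{equation}\label{eq:final}
|\cB|-|\cT|\geq\binom{n-2}{k-1}-|\cR|-|\cT|\geq a_{1}-1,
\end{equation}
which is the theorem. So suppose that the claim fails. We show in two steps that $\cT$ is then large, and in a third that this contradicts Lemma~\ref{lem:Small}.

\smallskip\noindent\emph{Step 1: $|\cT|>a_{2}/1400$, and $|\cT|>a_{2}/2$ if $n\geq11k$.}

Suppose that some $S\in\cT$ avoids $2$ and is disjoint from some $R\in\cR$. Let $\cT',\cB'$ be the families obtained by splitting the numbers on $U_{S}$ at their first index $2$. The $n-2k$ numbers on $U_{S}\setminus(R\cup2)$ have positive sum, so $|\cB'|\geq\frac{3}{4}a_{2}$ by Lemma~\ref{lem:ThreeQuarters}. By Theorem~\ref{thm:Technical},
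\[
|\cB|\geq|\cB_{S}|=a_{1}-|\cT'|+|\cB'|\geq a_{1}+|\cB'|/1001\geq a_{1}+a_{2}/1400.
\]
If $n\geq11k$, then $n-2k\geq800$, and the same theorem gives both $|\cB'|\geq a_{2}$ and $|\cB'|\geq2|\cT'|$. In this case $|\cB|\geq a_{1}+a_{2}/2$.

If there is no such pair $S,R$, then some $S\in\cT$ contains $2$. Now $\cB$ has at least $a_{1}$ members inside $U_{S}$, and it also contains all $a_{1}$ of the $k$-subsets of $U_{S_{0}}$ through $2$. So $|\cB|\geq2a_{1}\geq a_{1}+a_{2}$. In each case, Step~1 follows from (\ref{eq:assume}).

\smallskip\noindent\emph{Step 2: $|\cT|>\theta a_{1}/2$.}

By (\ref{eq:assume}), it suffices to show that $|\cB|\geq a_{1}+\theta a_{1}/2$.

First let $n\geq11k$. Step~1 gives $|\cT|\geq2$, so $\cT$ contains $S=\{n-k+1\}\cup[n-k+3,n]$. With $\cT',\cB'$ defined from this $S$ as before, Theorem~\ref{thm:Technical} gives $|\cB_{S}|\geq a_{1}+|\cT'|$. At least $\binom{n-k-2}{k-2}-|\cT'|$ members of $\cB_{S}$ contain both $2$ and $n-k+2$. Replacing $n-k+2$ by $n-k+1$ in these produces distinct members of $\cB\setminus\cB_{S}$. Hence
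\[
|\cB|\geq a_{1}+\binom{n-k-2}{k-2}=a_{1}+\frac{k-1}{n-k-1}\,a_{1}\geq a_{1}+\theta a_{1}/2.
\]

Now let $n<11k$, so that $k\geq91$ and $1/10<\theta\leq1/4$. Then $a_{3}/a_{2}\leq(8/9)^{k-1}<1/1400$, and Step~1 gives $|\cT|>a_{3}$. Thus some $S\in\cT$ contains an index $i\leq3k+1$. We show that $i$ lies in at least $\theta a_{1}/2$ members of $\cB_{S_{0}}$. None of these is in $\cB_{S}$, so this will suffice.

Let $K$ be a random $k$-subset of $U_{S_{0}}=[2,n-k+1]$. Let $J$ count its elements in the interval $[3k+2,n-k+1]$, which has $\ell=n-4k$ elements. Then $\E J=\theta\ell$, $\Var J\leq\theta\ell$, and $\Pr(K\in\cB_{S_{0}})\geq\theta$. Also $\theta^{2}\ell=k\theta(1-3\theta)\geq k/16>4$. By Cauchy-Schwarz,
\[
\E[J\mid K\in\cB_{S_{0}}]\geq\theta\ell-\sqrt{\ell}\geq\theta\ell/2.
\]
Some index of the interval therefore lies in at least $\theta a_{1}/2$ members of $\cB_{S_{0}}$. As this family is shifted on $U_{S_0}$, so does $i$.

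\smallskip\noindent\emph{Step 3: the contradiction.}

Put
\[
\varepsilon=\frac{a_{1}}{a_{0}}=\prod_{i=1}^{k-1}\Bigl(1-\frac{k}{n-i}\Bigr)\leq\exp\bigl(-(k-1)p\bigr).
\]
If $n<11k$, then $\varepsilon<0.001$. By (\ref{eq:assume}) we have $b<\alpha+\varepsilon$, so in all cases $\mu<p(1+\varepsilon)<0.26$. Lemma~\ref{lem:Large} and Step~2 give
\begin{equation}\label{eq:alpha}
\theta\varepsilon/2<\alpha<2.02\,p(1+\varepsilon).
\end{equation}

We need a little more when $\varepsilon>0.1$. The bound on $\varepsilon$ and $n\geq1000$ give $p\leq0.001+\sqrt{\ln(1/\varepsilon)/1000}$. So here $p<0.049$ and $(k-1)p<2.31$, and
\[
\frac{a_{2}}{a_{0}\varepsilon^{2}}=\prod_{i=1}^{k-1}\Bigl(1-\frac{k^{2}}{(n-k-i)^{2}}\Bigr)\geq1-\frac{(k-1)p^{2}}{(1-2p)^{2}}>0.86.
\]
Step~1 now gives $\alpha>0.43\varepsilon^{2}$. If moreover $\varepsilon>1/3$, then $p<0.035$, and (\ref{eq:alpha}) forces $\varepsilon<1/2$.

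These estimates give the bounds on $\Theta$ and $\alpha$ in the table below. In particular $\alpha+\varepsilon<1$. Apply Lemma~\ref{lem:Small} with $c=1$ and $t=\Theta$, increase $b$ to $\alpha+\varepsilon$, and divide by $\alpha$. We obtain
\begin{equation}\label{eq:contra}
(1-\alpha-\varepsilon)^{2}\leq G+H,\qquad G=\Theta(\Theta+\alpha+2\varepsilon),\quad H=\frac{\Theta\varepsilon(\Theta+\varepsilon)}{\alpha}.
\end{equation}
In rows 1 and 3 we use $H\leq2.01(\Theta+\varepsilon)$, which follows from (\ref{eq:alpha}). In row 2 we use $\alpha>0.01$. In rows 4 and 5 we use $H\leq\Theta(1+\Theta/\varepsilon)/0.43$.
\[
\begin{array}{l|cc|cc|c}
\text{case}&\Theta\leq&\alpha\leq&G\leq&H\leq&(1-\alpha-\varepsilon)^{2}\geq\\ \hline
n<11k,\ \alpha\leq0.01&0.251&0.010&0.067&0.507&0.978\\
n<11k,\ \alpha>0.01&0.251&0.405&0.166&0.007&0.352\\
n\geq11k,\ \varepsilon\leq0.1&0.101&0.202&0.051&0.405&0.487\\
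0.1<\varepsilon\leq1/3&0.052&0.134&0.045&0.184&0.283\\
1/3<\varepsilon<1/2&0.037&0.107&0.043&0.096&0.154
\end{array}
\]
Every row contradicts (\ref{eq:contra}). This proves the claim, and with it the theorem.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:Cross}}

We follow the induction of \cite{BW}, with the containment $\cC\subseteq\cD$ taking the place of the shadow condition.

\begin{proof}
If $r=1$, both families consist of the same singleton. If $M=2r$, then $\cD$ omits the complements of the members of $\cC$, so $|\cC|+|\cD|\leq\binom{M}{r}$ as required.

Let $r\geq2$ and $M>2r$. Since $[r]\in\cC$, induction shows that the two families have together at most $\binom{M-1}{r}-\binom{M-1-r}{r}+1$ members avoiding $M$. Delete $M$ from the remaining members to obtain shifted families $\cC'\subseteq\cD'$. These are cross-intersecting: if two of the original sets met only in $M$, we could replace $M$ in one of them by an index outside their union. By Pascal's identity, it remains to show that
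\begin{equation}\label{eq:link}
|\cC'|+|\cD'|\leq\binom{M-1}{r-1}-\binom{M-1-r}{r-1}.
\end{equation}

If $\cC'=\emptyset$, then (\ref{eq:link}) holds because each member of $\cD'$ meets $[r]$. When $|\cC|\geq2$, each must also meet $[r-1]\cup\{r+1\}\in\cC$, and the inequality is strict.

If $\cC'\neq\emptyset$, induction bounds the left side of (\ref{eq:link}) by $\binom{M-1}{r-1}-\binom{M-r}{r-1}+1$. The right side exceeds this by $\binom{M-1-r}{r-2}-1$, which is nonnegative, and positive for $r\geq3$.
\end{proof}

\subsection*{Discussion}

When $n$ is linear in $k$, the term $a_{1}$ in Theorem~\ref{thm:Main} is exponentially smaller than $a_{0}$. A stability estimate such as Theorem~\ref{thm:Technical}, used directly, recovers only a fraction of this term. We get all of it by applying stability inside the sets $U_{S}$, where it forces the negative sets through the first two indices to cross-intersect.

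Theorem~\ref{thm:Main} has a dual form, by the connection with fractional matchings used in \cite{AHS}. If a $k$-uniform hypergraph on $[n]$ has no perfect fractional matching, then Farkas' Lemma provides numbers with sum zero for which every edge is negative. If there is no isolated vertex, then no index is large. So for $n\geq\max\{5k,1000\}$, such a hypergraph has at most
\[
\binom{n-1}{k}-\binom{n-k-1}{k-1}+1
\]
edges. The negative sets of our extremal example attain this bound.

We have not tried to optimize the number $1000$. We also do not determine where between $4k+1$ and $5k$ the bound of Theorem~\ref{thm:Main} begins to hold. The construction in the introduction shows that it can hold for $n$ only if the Manickam-Mikl\'os-Singhi bound holds for $n-k$.

\subsection*{Uniqueness of the extremal family}

As with intersecting families, there is one extremal family in general and a second one when $k=3$.

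\begin{thm}
Suppose that equality holds in Theorem~\ref{thm:Main}. Then, up to relabeling, one of the following occurs.
\begin{enumerate}
\item[(i)] For $E=\{1\}\cup[n-k+2,n]$, the family $\cF$ consists of the $k$-sets other than $E$ that contain $1$, and the $k$-sets disjoint from $E$ that contain $2$.
\item[(ii)] We have $k=3$, and $\cF$ consists of the triples that contain $\{1,2\}$, and the triples that meet $\{1,2\}$ and avoid $n$.
\end{enumerate}
\end{thm}

Family (i) comes from the example in the introduction. Family (ii) comes from $x_{1}=x_{2}=n-3$ and $x_{n}=3-n$, with all other numbers equal to $-1$.

\begin{proof}
Normalizing cannot enlarge $\cF$, and by Theorem~\ref{thm:Main} it cannot shrink $\cF$ either. So we may assume that $x$ is normalized. Since (\ref{eq:assume}) holds, so does the claim, and both inequalities in (\ref{eq:final}) are equalities. Thus every member of $\cB$ contains $2$, and the pair $\cT\subseteq\cR$ is extremal in Lemma~\ref{lem:Cross} with $M=n-2$ and $r=k-1$.

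If $|\cT|=1$, then $\cT=\{S_{0}\}$, and $\cR$ consists of all $(k-1)$-subsets of $[3,n]$ meeting $S_{0}$. This is (i).

If $|\cT|\geq2$, then $r=1$ is impossible, and $r\geq3$ is excluded by the strict inequality in the lemma. So $k=3$, the family $\cT$ is an intersecting graph, and $|\cT|+|\cR|=2M-2$. If $\cT$ is a triangle or has two edges, then the sum is at most $M+2$, which is too small. Hence $\cT$ is a star with at least three edges, and every edge of $\cR$ contains its center. Both must then be the full star, which gives (ii).
\end{proof}

\end{document}
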